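\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{Inverse scattering on a band of energies\\ and a Carleman function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is an open question whether a real Schwartz potential is determined by its scattering amplitude on an interval of energies. These data are known to give the Fourier transform of the potential on a ball. We answer the question affirmatively, in every dimension $n\ge2$, under a condition on {\it only one} of the two potentials being compared. The other may be any real potential which is $O(|x|^{-N})$ with $N>n$. The condition holds for compactly supported and exponentially decreasing potentials, for analytic tails with power or subexponential decay, and, when $n\ge3$, for arbitrary potentials supported in a convex cone containing no line. The proof uses a Carleman function whose regular part is a superposition of plane waves over a small cap. It shows that the data also determine the low frequencies of the {\it square} of the X-ray transform. The case in which neither potential satisfies the condition remains open.

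\noindent AMS: 35R30, 81U40, 35P25, 42A38
\end{abstract}

\section{Introduction}

The scattering amplitude of the Schr\"odinger operator $-\triangle+V$ in $\R^n$, $n\ge2$, determines $V$ through its high energy limit. An experiment, however, covers a bounded range of energies. Feldman, Salo and Uhlmann \cite[Question 1.4.7]{FSU} ask whether two Schwartz potentials with the same amplitude on an interval of energies must coincide. The recent paper of Qiu, Xu and Zhao \cite{QXZ} records the question as open for real potentials.

The earlier results are of three types.

$\bullet$ If {\it both} potentials decrease exponentially and $n\ge3$, one energy suffices (Novikov \cite{N1}, Uhlmann--Vasy \cite{UV}). See \cite{WY} for tails which are finite sums of homogeneous functions. For Schwartz potentials in two dimensions one energy does not suffice \cite{GN}.

$\bullet$ An interval of wave numbers with right endpoint $b$ determines $\hat V(\xi)$ for $|\xi|<2b$ (Henkin--Novikov \cite{HN}, Novikov \cite{N2}). This gives uniqueness in classes whose Fourier transforms can be continued out of the ball. See \cite{VW} for dilation analytic potentials. Here again {\it both} potentials must lie in the class.

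$\bullet$ A real potential whose forward amplitude vanishes on an interval of energies is zero (Grinevich--Novikov \cite[Theorem 4]{GN}).

To our knowledge the last theorem, in which one potential is zero, is the only published one which leaves the other potential unrestricted. In particular, it was not known whether a nonzero potential in $C_0^\infty$ can share its amplitude on an interval with a different Schwartz potential. In the Born approximation it can, since one may add any function whose Fourier transform vanishes on the ball.

We show that this does not happen for the true amplitude, and we replace $C_0^\infty$ by a much larger class. Only small scattering angles are needed. We do not settle the question of \cite{FSU} for every pair of potentials; Section 6 describes what is left.

Our construction has a parallel in the work of Ikehata \cite{Ik}. He writes Yarmukhamedov's Carleman function \cite{Yar} as the standard fundamental solution minus an explicit entire solution, and makes this {\it regular part} the working tool of the probe method. We use a similar splitting for the Helmholtz equation, with a complex parameter. The resulting kernel is Faddeev's Green function \cite{Fa}, and continuation in its parameter is also the method of \cite{HN,N2}. The new step is to go on to the second term of the expansion at infinity and to use its positivity. The outcome is this:

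$\bullet$ The regular part of the Carleman function accounts for the whole difference between that second term and the Fourier transform of a {\it square}, and the square carries the decay of one potential over to the other.

The paper is arranged as follows. Section 2 contains the definitions and the two main theorems. Section 3 explains the idea in the compactly supported case. In Section 4 we construct the Carleman function and extract two invariants from the data. Section 5 proves the main theorems, and Section 6 lists open problems. An approximation lemma is proved in the Appendix.

\section{Scattering data and quiet functions}

We write $\br x=(1+|x|^2)^{1/2}$, $L^2_s=\br x^{-s}L^2(\R^n)$ and $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. The spectrum of $f$ is the support of $\hat f$.

Let $\mathcal P$ be the set of real measurable functions on $\R^n$ such that $|V(x)|\le C\br x^{-N}$ for some $C$ and some $N>n$. Put $\sigma=N/2$. Let $R_k$ be the outgoing fundamental solution of $-\triangle-k^2$. For $V\in\mathcal P$ and $k>0$ the operator $u\mapsto u+R_k*(Vu)$ is invertible on $L^2_{-\sigma}$ \cite{Ag}. Hence for $|m|=k$ there is a unique $u_V(\,\cdot\,,m)\in L^2_{-\sigma}$ with
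$$
u_V+R_k*(Vu_V)=e^{im\cdot x}.
$$
Up to a nonzero factor depending on $k$, the scattering amplitude is
$$
a_V(l,m)=\int_{\R^n}e^{-il\cdot x}V(x)u_V(x,m)\,dx,\qquad |l|=|m|=k.
$$

Throughout we fix $b>0$ and a measurable set $\Lambda\subset(0,\infty)$ of wave numbers such that $\Lambda\cap(\rho,\infty)$ has positive measure for every $\rho<b$. For instance, $\Lambda$ may be an interval and $b$ any positive number with $b\le\sup\Lambda$.

\begin{definition}\rm
For a unit vector $\gamma$ and $0<\rho<k$ define the cap
$$
C(\gamma,k,\rho)=\{m\in\R^n\,:\,|m|=k,\ m\cdot\gamma\ge\sqrt{k^2-\rho^2}\}.
$$
We say that $V_1$ and $V_2$ {\it scatter alike near} $\gamma$ if $a_{V_1}(l,m)=a_{V_2}(l,m)$ for all $l,m\in C(\gamma,k,\rho)$ whenever $0<\rho<b$, $k\in\Lambda$ and $k>\rho$.
\end{definition}

The cap lies in the closed ball of radius $\rho$ centered at $\sqrt{k^2-\rho^2}\,\gamma$. Thus only momentum transfers $|l-m|<2b$ are involved.

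The X-ray transform of $V$ in the direction $\gamma$ is
$$
X_\gamma V(y)=\int_{\R}V(y+s\gamma)\,ds,\qquad y\in\gamma^\perp\cong\R^{n-1}.
$$
It is $O(\br y^{1-N})$, and its Fourier transform is the restriction of $\hat V$ to $\gamma^\perp$.

We call a function $w:[0,\infty)\to[0,\infty)$ {\it admissible} if it is nondecreasing and
$$
\int_1^\infty\frac{w(R)}{R^2}\,dR=\infty .
$$
Examples are $cR$ and $R/\log(e+R)$.

\begin{definition}\rm
A real $f\in L^2(\R^d)$ is {\it quiet in the direction} of a unit vector $e$ if there are $\beta<2b$, $M>0$, an admissible $w$, and real functions $A_R\in L^2(\R^d)$, $R\ge1$, with spectrum in $\{|p|\le\beta\}$, such that
\begin{equation}\label{quiet}
\|f-A_R\|_{L^2(\R^d)}\le M,\qquad \|f-A_R\|_{L^2(y\cdot e>R)}\le Me^{-w(R)}.
\end{equation}
\end{definition}

So a quiet function may decay slowly in the direction $e$, provided that its tail there does not oscillate at frequencies $2b$ or higher.

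\begin{theorem}\label{T1}
Let $n\ge2$, and let $V_1,V_2\in\mathcal P$ scatter alike near $\gamma$. If $X_\gamma V_2$ is quiet in $n-1$ linearly independent directions of $\gamma^\perp$, then $X_\gamma V_1=X_\gamma V_2$.
\end{theorem}

The next theorem gives explicit classes to which this applies.

\begin{theorem}\label{T2}
Let $n\ge2$ and $V_2=U_1+U_2+U_3$, where

{\rm (a)} $U_1\in\mathcal P$ and $|U_1(x)|\le Ce^{-w(|x|)}$ for $x\notin\Gamma$. Here $w$ is admissible and $\Gamma$ is a closed convex cone with vertex $0$ containing no line. If $n=2$, we require $\Gamma=\{0\}$.

{\rm (b)} $U_2=\Re\sum_{j=1}^Je^{i\lambda_j\cdot x}q_j(x)$, where $\lambda_j\in\R^n$, and each $q_j$ is holomorphic and $O(\br{\Re z}^{-N})$ in $\{z\in\mathbb C^n:|\Im z|<c\br{\Re z}\}$ for some $c>0$, $N>n$.

{\rm (c)} $U_3\in\mathcal P$ has spectrum in $\{|\xi|<2b\}$.

\noindent
Let $V_1\in\mathcal P$ be arbitrary. If $a_{V_1}(l,m)=a_{V_2}(l,m)$ whenever $|l|=|m|\in\Lambda$ and $|l-m|<2b$, then $V_1=V_2$.
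\end{theorem}

\begin{remark}\rm
In (b) one may take $q_j=\br x^{-N}$, $e^{-\br x^{a}}$ with $0<a\le1$, or $e^{-(\log\br x)^2}$. Thus $V_2$ need not decay at any exponential or nearly exponential rate. If $U_3=0$, the number $b$ may be as small as we like.
\end{remark}

\begin{remark}\rm
The theorem is false for complex $V_1$, even with $V_2=0$. Let $\Lambda$ be a compact interval, and let $V_1$ be a small Schwartz function with spectrum in $\{\xi_1>2\sup\Lambda\}$. Every term of the Born series then vanishes unless $l_1-m_1>2\sup\Lambda$, so $a_{V_1}=0$ on $\Lambda$. Compare \cite{LM}.
\end{remark}

\section{Main idea: the square of the X-ray transform}

Put $f_j=X_\gamma V_j$. In Section 4 we prove that if $V_1$ and $V_2$ scatter alike near $\gamma$, then
\begin{equation}\label{inv}
\widehat{f_1}(p)=\widehat{f_2}(p),\qquad \widehat{f_1^2}(p)=\widehat{f_2^2}(p)\qquad(|p|<2b).
\end{equation}
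The first identity is the known one. To see what the second adds, suppose that $V_1$ is a Schwartz function and that $V_2$ is supported in $\{|x|\le R\}$. Differentiating the second identity at $p=0$ gives
$$
\int|y|^{2j}f_1^2\,dy=\int|y|^{2j}f_2^2\,dy\le R^{2j}\int f_2^2\,dy,\qquad j=0,1,\dots
$$
Since $f_1^2\ge0$, it follows that $f_1$ is supported in $\{|y|\le R\}$ too. Then $\widehat{f_1}-\widehat{f_2}$ is entire, and it vanishes on a ball by the first identity. Hence $f_1=f_2$.

This argument is modelled on the classical fact that the behaviour of a characteristic function near the origin controls the tails of its probability distribution \cite[Chapter 7]{Lu}. Positivity is also what drives the theorem of Grinevich and Novikov, where it enters through the optical theorem.

It remains to say where the square comes from. We use a fundamental solution of the form
$$
G_t=(\mbox{standard fundamental solution})-H_t ,
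$$
where $H_t$ is an entire solution, as in \cite{Ik}. The regular part $H_t$ does three things.

$\bullet$ For real $t$ it consists of plane waves from the cap. Hence the data determine the scattering quantity $h(t)$ built from $G_t$.

$\bullet$ For complex $t$ it cancels exactly those modes which would make $e^{-itx_n}G_t$ unbounded. Hence $h(t)$ can be continued to $t=i\infty$.

$\bullet$ At $t=i\infty$ it contributes only frequencies which the first identity in (\ref{inv}) has already determined. What is left is $\widehat{f^2}$.

\section{A Carleman function and two invariants}

Choose coordinates $x=(x',x_n)$ with $\gamma=(0,\dots,0,1)$, and fix $\rho>0$. Set
$$
Q=\{t\,:\,\Re t>0,\ \Im t>0\},\qquad Q^*=\overline Q\setminus\{i\rho\}.
$$
For $t\in Q^*$ and $\xi'\in\R^{n-1}$ let
$$
\kappa=\kappa(\xi',t)=\sqrt{|\xi'|^2-\rho^2-t^2},\qquad \Re\kappa\ge0,\quad \Im\kappa\le0 .
$$
This is continuous in $t\in Q^*$ and holomorphic in $Q$. A tilde will denote the Fourier transform in $x'$. The standard fundamental solution of $-\triangle-(\rho^2+t^2)$ has partial transform $e^{-\kappa|x_n|}/(2\kappa)$. For $t>0$ it is $R_k$ with $k^2=\rho^2+t^2$.

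\begin{definition}\rm
Let
\begin{equation}\label{H}
H_t(x)=(2\pi)^{1-n}\int_{|\xi'|<\rho}e^{i\xi'\cdot x'-\kappa x_n}\,\frac{d\xi'}{2\kappa}.
\end{equation}
Let $G_t$ be the standard fundamental solution minus $H_t$, and put $g_t=e^{-itx_n}G_t$.
\end{definition}

Explicitly,
\begin{equation}\label{g}
\tilde g_t(\xi',x_n)=
\begin{cases}
e^{-itx_n}\,e^{-\kappa|x_n|}/(2\kappa),&|\xi'|>\rho,\\[1mm]
e^{-itx_n}\,1_{\{x_n<0\}}\,\sinh(\kappa x_n)/\kappa,&|\xi'|<\rho .
\end{cases}
\end{equation}

\begin{remark}\rm
For $n=3$, formula (\ref{H}) also makes sense at $t=i\rho$. It then gives an axially symmetric harmonic function equal to $(1-e^{-\rho x_3})/(4\pi x_3)$ on the axis. By \cite[Theorem 4.3]{Ik}, this is Ikehata's regular part with $\alpha=1$, $\tau=\rho$ and needle direction $-\gamma$.
\end{remark}

For $V\in\mathcal P$ define $B(t)v=g_t*(Vv)$.

\begin{lemma}\label{L1}
The operator $B(t)$ is compact on $L^2_{-\sigma}$. It is norm continuous in $t\in Q^*$ and holomorphic in $Q$, and $\|B(is)\|=O(1/s)$ as $s\to\infty$.
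\end{lemma}

\begin{proof}
Put $\mu=|\xi'|^2-\rho^2$. The quantity
$$
2(\Re\kappa)^2=|\mu-t^2|+\mu-\Re t^2
$$
is nondecreasing in $\mu$, and equals $2(\Im t)^2$ at $\mu=0$. Thus $\Re\kappa\ge\Im t$ for $|\xi'|>\rho$, and $\Re\kappa\le\Im t$ for $|\xi'|<\rho$. By (\ref{g}),
\begin{equation}\label{gb}
|\tilde g_t(\xi',x_n)|\le1/|\kappa| .
\end{equation}

Let $t$ range over a compact subset of $Q^*$. Split $g_t$ into the parts with $|\xi'|\le K$ and $|\xi'|>K$, where $K$ is large. Since $\rho^2+t^2$ stays away from $0$, the function $1/|\kappa|$ is bounded in $L^{3/2}(|\xi'|\le K)$. So the first part is a uniformly bounded function of $x$, which for each $x$ is continuous in $t$ and holomorphic in $Q$. As $\sigma>n/2$, convolution with it is a Hilbert--Schmidt operator from $L^2_\sigma$ to $L^2_{-\sigma}$. This operator has the same dependence on $t$, by dominated convergence.

Convolution with the second part is the Fourier multiplier
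$$
1_{\{|\xi'|>K\}}\,(|\xi|^2+2t\xi_n-\rho^2)^{-1}.
$$
It is bounded by $2|\xi|^{-2}1_{\{|\xi'|>K\}}$ and is holomorphic in $t$ in the supremum norm. Hence it is compact from $L^2$ to $L^2_{-\sigma}$, and depends holomorphically on $t$. Since $V$ maps $L^2_{-\sigma}$ into $L^2_\sigma$, all but the last assertion follow.

For $t=is$ with $s\ge2\rho$ we have $\kappa\ge s/2$. By (\ref{gb}) and Plancherel's theorem in $x'$, convolution with $g_{is}$ maps $L^1_{x_n}L^2_{x'}$ to $L^\infty_{x_n}L^2_{x'}$ with norm at most $2/s$. Because $\sigma>1/2$, we have $L^2_\sigma\subset L^1_{x_n}L^2_{x'}$ and $L^\infty_{x_n}L^2_{x'}\subset L^2_{-\sigma}$.
\end{proof}

Now let $p\in\R^{n-1}\setminus\{0\}$, take $\rho=|p|/2$, and put $e_p(x)=e^{-ip\cdot x'/2}$. Call $t$ {\it regular} for $V$ if $I+B(t)$ is invertible. For regular $t$ define
$$
h_V(t)=\int_{\R^n}e_p\,V\,(I+B(t))^{-1}e_p\,dx .
$$

\begin{lemma}\label{L2}
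Let $t>0$ be regular for $V_1$ and $V_2$, and put $k=\sqrt{\rho^2+t^2}$. If $a_{V_1}=a_{V_2}$ on $C\times C$, where $C=C(\gamma,k,\rho)$, then $h_{V_1}(t)=h_{V_2}(t)$.
\end{lemma}

\begin{proof}
For $|\xi'|<\rho$ we have $\kappa=-i\sqrt{k^2-|\xi'|^2}$ and $|\kappa|\ge t$. So (\ref{H}) reads
$$
H_t(x)=\int_Ce^{im\cdot x}\,d\nu(m)
$$
with a finite complex measure $\nu$ on $C$. The points $m_0=(-p/2,t)$ and $l_0=(p/2,t)$ belong to $C$. Set
$$
\psi_j=e^{itx_n}(I+B_j(t))^{-1}e_p,\qquad \varphi_j(l)=\int e^{-il\cdot x}V_j\psi_j\,dx\quad(l\in C),
$$
where $B_j$ corresponds to $V_j$. Then $h_{V_j}(t)=\varphi_j(l_0)$. Since $G_t=R_k-H_t$,
$$
\psi_j+R_k*(V_j\psi_j)=e^{im_0\cdot x}+\int_Ce^{im\cdot x}\varphi_j(m)\,d\nu(m).
$$
Therefore $\psi_j=u_{V_j}(\,\cdot\,,m_0)+\int_Cu_{V_j}(\,\cdot\,,m)\varphi_j(m)\,d\nu(m)$. This gives Faddeev's equation
$$
\varphi_j(l)=a_{V_j}(l,m_0)+\int_Ca_{V_j}(l,m)\varphi_j(m)\,d\nu(m),\qquad l\in C .
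$$
The equations for $j=1,2$ are the same, so $\varphi=\varphi_1-\varphi_2$ solves the homogeneous one. Put $\psi=\int_Cu_{V_1}(\,\cdot\,,m)\varphi(m)\,d\nu(m)$. Then $\int e^{-il\cdot x}V_1\psi\,dx=\varphi(l)$ on $C$, and consequently
$$
\psi+R_k*(V_1\psi)=\int_Ce^{im\cdot x}\varphi(m)\,d\nu(m)=H_t*(V_1\psi).
$$
This says that $(I+B_1(t))(e^{-itx_n}\psi)=0$. As $t$ is regular, $\psi=0$, and hence $\varphi=0$.
\end{proof}

\begin{lemma}\label{L3}
Let $V\in\mathcal P$ and $f=X_\gamma V$. As $s\to\infty$,
\begin{equation}\label{exp}
h_V(is)=\hat f(p)-\frac1{4s}\,\widehat{f^2}(p)
+\frac{(2\pi)^{1-n}}{2s}\int_{|\xi'|<\rho}\hat f\Big(\frac p2-\xi'\Big)\hat f\Big(\frac p2+\xi'\Big)\,d\xi'+o\Big(\frac1s\Big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{L1} and the Neumann series,
$$
h_V(is)=\hat f(p)-J(s)+O(s^{-2}),\qquad J(s)=\int e_pV\,B(is)e_p\,dx .
$$
Taking the Fourier transform in $x'$ gives
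$$
J(s)=(2\pi)^{1-n}\iiint\tilde V\Big(\frac p2-\xi',x_n\Big)\,\tilde g_{is}(\xi',x_n-y_n)\,\tilde V\Big(\frac p2+\xi',y_n\Big)\,d\xi'\,dx_n\,dy_n .
$$
Here $\kappa=\sqrt{s^2+|\xi'|^2-\rho^2}$, so $\kappa-s\to0$ for fixed $\xi'$. By (\ref{g}), almost everywhere,
$$
2s\,\tilde g_{is}(\xi',x_n)\longrightarrow1_{\{x_n>0\}}-1_{\{|\xi'|<\rho\}} .
$$
The left side is at most $4$ in modulus for $s\ge2\rho$, and $V\in L^1_{x_n}L^2_{x'}$. So we may pass to the limit in $2sJ(s)$ by dominated convergence. The term $1_{\{x_n>0\}}$ contributes
$$
\int e^{-ip\cdot x'}\iint_{x_n>y_n}V(x',x_n)V(x',y_n)\,dx_n\,dy_n\,dx'=\frac12\,\widehat{f^2}(p).
$$
In the term $1_{\{|\xi'|<\rho\}}$ the integrations in $x_n$ and $y_n$ separate, which produces the integral in (\ref{exp}).
\end{proof}

We need two classical facts.

(F) {\it Analytic Fredholm theorem up to the boundary} \cite[Section 1.8]{Ya}. Let $B(t)$ be a holomorphic family of compact operators in $Q$ which is norm continuous up to $(0,\infty)$. Suppose that $I+B(t)$ is invertible at one point of $Q$. Then $(I+B(t))^{-1}$ is meromorphic in $Q$, and $I+B(t)$ is invertible for almost every $t>0$.

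(P) {\it Luzin--Privalov theorem} \cite[Chapter 8]{CL}. A meromorphic function in $Q$ with nontangential limit zero on a subset of $(0,\infty)$ of positive measure vanishes identically.

\begin{theorem}\label{T3}
If $V_1,V_2\in\mathcal P$ scatter alike near $\gamma$, then {\rm(\ref{inv})} holds.
\end{theorem}

\begin{proof}
Let $0<|p|<2b$ and $\rho=|p|/2$. By Lemma \ref{L1}, all points of $Q^*$ near $is$ are regular for both potentials when $s$ is large. By (F), the function $h_{V_1}-h_{V_2}$ is meromorphic in $Q$, and almost every $t>0$ is regular for both. The function is continuous at every such point.

The set of $t>0$ with $\sqrt{\rho^2+t^2}\in\Lambda$ has positive measure. By Lemma \ref{L2} the function vanishes at almost every point of this set. By (P) it vanishes identically, and by continuity $h_{V_1}(is)=h_{V_2}(is)$ for large $s$.

The leading term of (\ref{exp}) now gives $\widehat{f_1}(p)=\widehat{f_2}(p)$ for $0<|p|<2b$, and so also for $p=0$. In the integral in (\ref{exp}) we have $|p/2\pm\xi'|<2\rho<2b$. This integral is therefore the same for both potentials. Comparing the terms of order $1/s$ gives $\widehat{f_1^2}(p)=\widehat{f_2^2}(p)$ for $0<|p|<2b$, and again for $p=0$ by continuity.
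\end{proof}

\section{Transfer of decay and uniqueness}

We first record a property of admissible functions.

\begin{lemma}\label{L4}
If $w$ is admissible and $c>0$, then $\min(w(R),cR)$ is admissible.
\end{lemma}

\begin{proof}
This is clear if $w(R)\le cR$ for all large $R$. Otherwise there are $R_j\ge1$ with $R_{j+1}\ge2R_j$ and $w(R_j)\ge cR_j$. Each interval $[R_j,2R_j]$ then contributes at least $c/2$ to the integral.
\end{proof}

The next lemma replaces the moment argument of Section 3. It is the only step after (\ref{inv}) which uses that the functions are real.

\begin{lemma}\label{L5}
Let $f_1,f_2\in L^2(\R^d)$ be real and satisfy {\rm(\ref{inv})}. If $f_2$ is quiet in the direction $e$, then there are constants $C,L\ge1$ and an admissible $w_1$ such that
$$
\|f_1-f_2\|_{L^2(y\cdot e>LR)}\le Ce^{-w_1(R)},\qquad R\ge1 .
$$
\end{lemma}

\begin{proof}
Take $\beta$, $M$, $w$, $A_R$ as in (\ref{quiet}), and put $\eta=2b-\beta>0$ and $F_j=f_j-A_R$. Then
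$$
F_1^2-F_2^2=f_1^2-f_2^2-2A_R(f_1-f_2).
$$
The spectrum of $A_R$ lies in $\{|p|\le\beta\}$, and that of $f_1-f_2$ lies in $\{|p|\ge2b\}$. Together with (\ref{inv}), this shows that the Fourier transform of the integrable function $F_1^2-F_2^2$ vanishes for $|p|<\eta$. Consequently
\begin{equation}\label{test}
\int\phi(y\cdot e)F_1^2\,dy=\int\phi(y\cdot e)F_2^2\,dy
\end{equation}
for every bounded function $\phi$ on $\R$ with spectrum in $[-\eta/2,\eta/2]$.

Let
$$
\Phi(s)=\frac1{2\pi}\int_{-\infty}^s\Big(\frac{\sin(u/2)}{u/2}\Big)^2du .
$$
This function increases from $0$ to $1$, satisfies $\Phi(0)=1/2$, and has spectrum in $[-1,1]$. Choose $L>1$ with $\Phi(1-L)\le1/4$. Set
$$
\phi(s)=\{2\Phi(s/R-L)\}^m,\qquad m=\lfloor\min(w(R),\eta R/2)\rfloor .
$$
The spectrum of $\phi$ lies in $[-m/R,m/R]\subset[-\eta/2,\eta/2]$. Moreover,
$$
0\le\phi\le2^m\ \mbox{ on }\R,\qquad \phi\le2^{-m}\ \mbox{ for }s\le R,\qquad \phi\ge1\ \mbox{ for }s\ge LR .
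$$
By (\ref{test}), (\ref{quiet}) and $m\le w(R)$,
$$
\int_{y\cdot e>LR}F_1^2\,dy\le\int\phi(y\cdot e)F_2^2\,dy\le M^2\big(2^{-m}+2^me^{-2w(R)}\big)\le2M^22^{-m}.
$$
Also $\|F_2\|_{L^2(y\cdot e>LR)}\le M2^{-m/2}$. Since $f_1-f_2=F_1-F_2$, the assertion holds with
$$
w_1(R)=\tfrac12(\log2)\min(w(R),\eta R/2).
$$
This function is admissible by Lemma \ref{L4}.
\end{proof}

We combine this with the Levinson--Beurling theorem \cite[Chapter VII]{Ko}.

(B) Let $u\in L^1(\R)$ satisfy
$$
\int_1^\infty\log\Big(\int_R^\infty|u(s)|\,ds\Big)\frac{dR}{R^2}=-\infty .
$$
If $\hat u$ vanishes on an interval, then $u=0$.

\medskip\noindent{\it Proof of Theorem \ref{T1}.}
Let $d=n-1$, $f_j=X_\gamma V_j$ and $f=f_1-f_2$. By Theorem \ref{T3} the identities (\ref{inv}) hold. Let $e$ be a direction in which $f_2$ is quiet.

Since $f=O(\br y^{1-N})$ and $N-1>d$, the function $|f|^r$ is integrable for some $r\in(0,1)$. H\"older's inequality and Lemma \ref{L5} give
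\begin{equation}\label{tail}
\int_{y\cdot e>LR}|f|\le\Big(\int|f|^r\Big)^{\frac1{2-r}}\Big(\int_{y\cdot e>LR}|f|^2\Big)^{\frac{1-r}{2-r}}\le Ce^{-cw_1(R)}
\end{equation}
with $c>0$. For $p_0\in e^\perp\subset\R^d$ put
$$
u(s)=\int_{e^\perp}e^{-ip_0\cdot z}f(se+z)\,dz ;
$$
if $d=1$, this means $u(s)=f(se)$. Then $\hat u(\lambda)=\hat f(p_0+\lambda e)$, and by (\ref{tail}) the function $u$ satisfies the hypothesis of (B). Hence, if $\hat f$ vanishes on a segment parallel to $e$, it vanishes on the whole line containing that segment.

Let $e_1,\dots,e_d$ be linearly independent quiet directions. We know that $\hat f=0$ on the open ball $O=\{|p|<2b\}$. It follows successively that $\hat f=0$ on the open sets $O+\R e_1$, $O+\R e_1+\R e_2$, and so on. The last of these sets is $\R^d$. \hfill$\Box$

\medskip\noindent{\it Proof of Theorem \ref{T2}.}
The potentials scatter alike near every $\gamma$. Since $\Gamma$ contains no line, its polar cone
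$$
\Gamma^\circ=\{e\,:\,e\cdot x\le0\mbox{ for all }x\in\Gamma\}
$$
has nonempty interior. Call $\gamma$ {\it good} if $\gamma^\perp$ meets this interior and $\gamma\cdot\lambda_j\ne0$ for every nonzero $\lambda_j$. For good $\gamma$, the set $\gamma^\perp\cap\Gamma^\circ$ contains $n-1$ linearly independent unit vectors. We check that $X_\gamma V_2$ is quiet in the direction of any such vector $e$.

If $y\in\gamma^\perp$ and $y\cdot e>R$, the line $y+\R\gamma$ misses both $\Gamma$ and the ball $\{|x|\le R\}$. Choose $\theta\in(0,1)$ with $(1-\theta)N>n$. On this line
$$
|U_1(x)|\le Ce^{-\theta w(R)}\br x^{-(1-\theta)N}.
$$
Therefore $\|X_\gamma U_1\|_{L^2(y\cdot e>R)}\le Ce^{-\theta w(R)}$.

If $\lambda_j\ne0$, shift the path in the integral
$$
\int_\R e^{i(\lambda_j\cdot\gamma)s}q_j(y+s\gamma)\,ds
$$
to the line $\Im s=\frac c2\br y\,\mathrm{sgn}(\lambda_j\cdot\gamma)$. This shows that the X-ray transform of the $j$th term of $U_2$ decreases exponentially.

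The terms of $U_2$ with $\lambda_j=0$ have a real X-ray transform which extends holomorphically to $\{|\Im z|<c\br{\Re z}\}$ and is $O(\br{\Re z}^{1-N})$ there. Apply Lemma \ref{LA} to it with $\beta=b$, and call the resulting approximants $A_R'$.

The spectrum of $X_\gamma U_3$ is a compact subset of $\{|p|<2b\}$. So (\ref{quiet}) holds for $X_\gamma V_2$ with $A_R=A_R'+X_\gamma U_3$ and the weight $\min(\theta w(R),c'R)$, for some $c'>0$. This weight is admissible by Lemma \ref{L4}. Theorem \ref{T1} now gives $\hat V_1=\hat V_2$ on $\gamma^\perp$ for every good $\gamma$.

Finally, let $\xi\in\R^n$. If $n\ge3$, choose $e_0$ in the interior of $\Gamma^\circ$ and a unit vector $\gamma_0$ orthogonal to $\xi$ and $e_0$. If $n=2$, then $\Gamma^\circ=\R^2$, and we choose any unit $\gamma_0\perp\xi$. In both cases almost every unit vector near $\gamma_0$ is good. Since $\hat V_1$ and $\hat V_2$ are continuous, $\hat V_1(\xi)=\hat V_2(\xi)$. \hfill$\Box$

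\section{Conclusion and open problems}

The theorem of Grinevich and Novikov says that the zero potential is recognized, among all real potentials with sufficient decay, by an interval of energies. We have extended this to every potential described in Theorem \ref{T2}, using small angles only. For such potentials the question of \cite{FSU} has a positive answer, although its linearization at zero has a negative one.

The following problems remain.

$\bullet$ Decide the question when neither potential is quiet. A typical case which we cannot treat is a radial tail $e^{-\sqrt{|x|}}\cos(\lambda|x|)$ with $\lambda>2b$. Theorem \ref{T3} still holds there, but Lemma \ref{L5} no longer applies.

$\bullet$ The term of order $s^{-j}$ in the expansion of $h_V(is)$, for smooth $V$, contains $(X_\gamma V)^{j+1}$ mixed with derivatives of $V$. Can these powers be isolated for $j\ge2$, as was done here for $j=1$?

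$\bullet$ Extend the results to all short range potentials, and find the corresponding stability estimates.

\appendix
\section{Appendix. Approximation of analytic tails}

\begin{lemma}\label{LA}
Let $f$ be real on $\R^d$, and suppose that it extends holomorphically to $\{|\Im z|<c\br{\Re z}\}$ with $|f(z)|\le C\br{\Re z}^{-\mu}$, where $\mu>d/2$. For every $\beta>0$ there are $C',c'>0$ and real $A_R\in L^2(\R^d)$, $R\ge1$, with spectrum in $\{|p|\le\beta\}$, such that
$$
\|f-A_R\|_{L^2}\le\|f\|_{L^2},\qquad \|f-A_R\|_{L^2(|y|>R)}\le C'e^{-c'R}.
$$
\end{lemma}

\begin{proof}
The constants below do not depend on $j$ or $m$. Let $|\alpha|=j\ge1$. Apply Cauchy's inequality to $z^\alpha f(z)$ on a disc whose radius is a small multiple of $\br y$. This gives
$$
|\partial_i^{\,j}(y^\alpha f)|\le(C_1j)^j\br y^{-\mu},\qquad i=1,\dots,d .
$$
By Plancherel's theorem $\|p_i^{\,j}\partial^\alpha\hat f\|_{L^2}\le(C_2j)^j$. If $|p|\ge\beta/2$, then $|p_i|\ge\beta/(2\sqrt d)$ for some $i$. Hence
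\begin{equation}\label{der}
\|\partial^\alpha\hat f\|_{L^2(|p|\ge\beta/2)}\le(C_3j)^j .
\end{equation}

For $m\ge1$ take an even smooth cutoff $\chi_m$ with $0\le\chi_m\le1$, equal to $1$ near $\{|p|\le\beta/2\}$, supported in $\{|p|\le\beta\}$, and satisfying
$$
|\partial^\alpha\chi_m|\le(C_4m)^{|\alpha|},\qquad|\alpha|\le m
$$
(see \cite[Theorem 1.4.2]{Ho}). Define $A$ by $\hat A=\chi_m\hat f$. Then $A$ is real and $\|f-A\|_{L^2}\le\|f\|_{L^2}$. By Leibniz's rule and (\ref{der}), every derivative of order $m$ of $(1-\chi_m)\hat f$ has $L^2$ norm at most $(C_5m)^m$. Therefore
$$
\|f-A\|_{L^2(|y|>R)}\le R^{-m}\big\||y|^m(f-A)\big\|_{L^2}\le(C_6m/R)^m .
$$
For $R\ge eC_6$ take $m=\lfloor R/(eC_6)\rfloor$ and $A_R=A$. The right side is then at most $e^{-m}$. For smaller $R$ take $A_R=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, Ann. Scuola Norm. Sup. Pisa (4) {\bf 2} (1975), 151--218.

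\bibitem{CL} E. F. Collingwood and A. J. Lohwater, The Theory of Cluster Sets, Cambridge University Press, 1966.

\bibitem{Fa} L. D. Faddeev, Inverse problem of quantum scattering theory II, J. Soviet Math. {\bf 5} (1976), 334--396.

\bibitem{FSU} J. Feldman, M. Salo and G. Uhlmann, The Calder\'on Problem: An Introduction, American Mathematical Society, 2025.

\bibitem{GN} P. G. Grinevich and R. G. Novikov, Transparent potentials at fixed energy in dimension two. Fixed-energy dispersion relations for the fast decaying potentials, Comm. Math. Phys. {\bf 174} (1995), 409--446.

\bibitem{HN} G. M. Henkin and R. G. Novikov, The $\bar\partial$-equation in the multidimensional inverse scattering problem, Russian Math. Surveys {\bf 42} (1987), no. 3, 109--180.

\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, Springer, 1983.

\bibitem{Ik} M. Ikehata, Probe method and a Carleman function, Inverse Problems {\bf 23} (2007), 1871--1894; arXiv:math/0701126.

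\bibitem{Ko} P. Koos is, The Logarithmic Integral I, Cambridge University Press, 1988.

\bibitem{LM} F. Loran and A. Mostafazadeh, Perfect broadband invisibility in isotropic media with gain and loss, Optics Letters {\bf 42} (2017), 5250--5253.

\bibitem{Lu} E. Lukacs, Characteristic Functions, second edition, Griffin, 1970.

\bibitem{N1} R. G. Novikov, The inverse scattering problem at fixed energy for the three-dimensional Schr\"odinger equation with an exponentially decreasing potential, Comm. Math. Phys. {\bf 161} (1994), 569--595.

\bibitem{N2} R. G. Novikov, On determination of the Fourier transform of a potential from the scattering amplitude, Inverse Problems {\bf 17} (2001), 1243--1251.

\bibitem{QXZ} D. Qiu, X. Xu and Y. Zhao, Uniqueness and stability for inverse potential scattering with multiple wavenumbers, arXiv:2610.14978.

\bibitem{UV} G. Uhlmann and A. Vasy, Fixed energy inverse problem for exponentially decreasing potentials, arXiv:math/0307253.

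\bibitem{VW} A. Vasy and X.-P. Wang, Inverse scattering with fixed energy for dilation-analytic potentials, Inverse Problems {\bf 20} (2004), 1349--1354.

\bibitem{WY} R. Weder and D. Yafaev, On inverse scattering at a fixed energy for potentials with a regular behaviour at infinity, arXiv:math-ph/0508020.

\bibitem{Ya} D. R. Yafaev, Mathematical Scattering Theory: General Theory, American Mathematical Society, 1992.

\bibitem{Yar} Sh. Yarmukhamedov, A Carleman function and the Cauchy problem for the Laplace equation, Siberian Math. J. {\bf 45} (2004), 580--595.

\end{thebibliography}

\end{document}
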